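\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Un}{\mathrm U}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\mean}{\mathfrak m}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finite uniton number under subquadratic energy growth]{Finite Uniton Number under Subquadratic Energy Growth and Classification on the Twisted Cylinder}
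\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlenbeck proved that a harmonic map of finite energy from the plane to the unitary group is a finite product of unitons. We prove that it is enough for the energy on the disc of radius $r$ to be $o(r^2)$. This threshold is sharp.
As applications, we classify the finite-action solutions of the principal chiral model on a cylinder with an arbitrary twisted boundary condition, and show that each action is a nonnegative integer combination of fracton actions.
We also prove that a complete minimal surface of nonnegative Gauss curvature in a compact symmetric space is flat or is covered by a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Give the unitary group $\Un(n)$ the bi-invariant metric $|X|^2=\tr(XX^*)$. Let $z=x+\ii y$ be the coordinate on $\C$, and write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. A smooth map $\varphi:\C\to\Un(n)$ is harmonic if
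\[
    \bar\partial A=\partial(A^*),\qquad A:=\tfrac12\varphi^{-1}\partial\varphi.
\]
Its energy density is $\frac12|\dd\varphi|^2=8|A|^2$. We measure its growth by
\[
    E(r):=\int_{|z|<r}8|A|^2\,\dd x\,\dd y,\qquad
    T(r):=\int_0^r\frac{E(t)}t\,\dd t.
\]

By Uhlenbeck \cite{Uhlenbeck}, $\varphi$ is harmonic exactly when it has an \emph{extended solution}. This is a family of maps $\Phi_\lambda:\C\to\Un(n)$, $|\lambda|=1$, such that
\begin{equation}\label{eq:extended}
    \Phi_\lambda^{-1}\dd\Phi_\lambda=(1-\lambda^{-1})A\,\dd z-(1-\lambda)A^*\,\dd\bar z,
    \qquad \Phi_1=I.
\end{equation}
One recovers $\varphi$ as $c\,\Phi_{-1}$ for a constant $c\in\Un(n)$.

\subsection{Finite uniton number from subquadratic energy growth}

\begin{definition}
A harmonic map has \emph{finite uniton number} if it has an extended solution that is a polynomial in $\lambda$.
\end{definition}

Up to a constant factor, such a map is a product of at most $n-1$ maps into Grassmannians, called unitons \cite{Uhlenbeck}. It can be written in closed form in terms of meromorphic functions \cite{Segal,Guest}. It is therefore a basic problem to decide which harmonic maps have finite uniton number.

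Uhlenbeck's theorem states that every harmonic map $S^2\to\Un(n)$ does. By the removable singularity theorem \cite{SacksUhlenbeck}, these are the harmonic maps of finite energy on $\C$. Her theorem extends those of Calabi \cite{Calabi67} for spheres and of Din--Zakrzewski \cite{DinZakrzewski} and Eells--Wood \cite{EellsWood} for complex projective spaces. Other proofs and generalizations were given by Valli \cite{Valli}, Segal \cite{Segal}, Ohnita--Valli \cite{OhnitaValli} and Burstall--Guest \cite{BurstallGuest}. In all of them, finiteness comes from compactness of the domain.

For an arbitrary Riemann surface, Aleman--Pacheco--Wood \cite{APW} characterize finite uniton number by the stabilization of a sequence of osculating bundles. This criterion is local and does not involve the energy. Growth conditions on the energy are known to force constancy or holomorphicity in various settings; see \cite{Dong}. As far as we know, no growth condition allowing infinite energy was known to imply finite uniton number for general $n$. Our first result determines the optimal order of growth.

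\begin{theorem}\label{thm:main}
Let $\varphi:\C\to\Un(n)$ be harmonic. If $E(r)=o(r^2)$ as $r\to\infty$, or more generally if
\[
    \liminf_{r\to\infty}\frac{T(r)}{r^2}=0,
\]
then $\varphi$ has finite uniton number.
\end{theorem}

For every $\varepsilon>0$, the conclusion fails under the hypothesis $E(r)\leq\varepsilon r^2$; see Remark~\ref{rem:sharp}. The theorem applies to compact Lie groups and compact symmetric spaces through their totally geodesic immersions into unitary groups. For spheres and projective spaces it gives the following extension of the classical isotropy theorems.

\begin{corollary}\label{cor:isotropy}
A harmonic map $\C\to\C\Pro^m$ with $E(r)=o(r^2)$ is isotropic, and hence is an element of the Frenet frame of a holomorphic curve. A harmonic map $\C\to S^m$ with $E(r)=o(r^2)$ is totally isotropic in the sense of Calabi.
\end{corollary}

A version for pluriharmonic maps on $\C^m$ is given in Corollary~\ref{cor:pluri}.

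\subsection{Classification on the twisted cylinder}

Our second result concerns harmonic maps with monodromy. Let $n\geq2$, and fix
\[
    \mu=\operatorname{diag}(\mu_1,\ldots,\mu_n),\qquad
    \mu_1\leq\cdots\leq\mu_n\leq\mu_{n+1}:=\mu_1+1,\qquad
    \Omega:=e^{2\pi\ii\mu}.
\]
Every element of $\Un(n)$ is conjugate to such an $\Omega$.

\begin{definition}
Let $\mathscr H_\mu$ be the set of harmonic maps $\varphi:\C\to\Un(n)$ such that
\[
    \varphi(z+2\pi\ii)=\Omega\,\varphi(z)\,\Omega^{-1},\qquad
    \mathcal E(\varphi):=\int_{0<y<2\pi}8|A|^2\,\dd x\,\dd y<\infty.
\]
We call $\mathcal E(\varphi)$ the \emph{action} of $\varphi$.
\end{definition}

These are the finite-action solutions of the principal chiral model on $\R\times S^1$ with a twisted boundary condition. Cherman--Dorigoni--Dunne--\"Unsal \cite{CDDU} found the \emph{fractons}, which are solutions with actions $8\pi(\mu_{j+1}-\mu_j)$, and based their semiclassical analysis of the model on them; see also \cite{CDU}. Non-holomorphic twisted solutions with values in projective spaces were constructed by Dabrowski--Dunne \cite{DabrowskiDunne} and Bolognesi--Zakrzewski \cite{BolognesiZakrzewski}.

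If a power of $\Omega$ is scalar, one can pass to a finite cover of the cylinder, as in \cite{BolognesiZakrzewski}, and apply Uhlenbeck's theorem. For general $\Omega$ there is no such cover. However, a map in $\mathscr H_\mu$ has $E(r)=O(r)$, so Theorem~\ref{thm:main} applies to it. This leads to a complete description of $\mathscr H_\mu$. We put $H_+:=\C^n[\lambda]$ and recall that a polynomial extended solution $\Phi$ is determined by the family of subspaces $\Phi H_+\subset H_+$.

\begin{theorem}\label{thm:twisted}
Fix $\mu$ as above.
\begin{enumerate}
\item A map belongs to $\mathscr H_\mu$ if and only if it has the form $c\,\Phi_{-1}$, where $c\in\Un(n)$ commutes with $\Omega$ and $\Phi$ is the polynomial extended solution given, off a discrete set, by
\begin{equation}\label{eq:data}
    \Phi H_+=\lambda^NH_++\spn\{\lambda^j\partial^ih_l:\ 0\leq i\leq j<N,\ 1\leq l\leq d\}.
\end{equation}
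Here $N,d\geq0$ and $h_l=e^{z\mu}P_l(e^z,\lambda)$, where the $P_l$ are arbitrary $\C^n$-valued polynomials.
\item For every $\varphi\in\mathscr H_\mu$ there are integers $m_1,\ldots,m_n\geq0$ such that
\[
    \mathcal E(\varphi)=8\pi\sum_{j=1}^n m_j(\mu_{j+1}-\mu_j).
\]
The least action of a nonconstant solution is the least positive fracton action.
\end{enumerate}
\end{theorem}

\subsection{Minimal surfaces of nonnegative curvature}

Klotz--Osserman \cite{KlotzOsserman} proved that a complete surface of constant mean curvature in $\R^3$ with nonnegative Gauss curvature is flat or is a sphere. Versions for other ambient spaces, such as those of Hoffman \cite{Hoffman} and Fetcu--Nardulli \cite{FetcuNardulli}, use explicit holomorphic differentials. Theorem~\ref{thm:main} takes the place of these differentials and gives a result for minimal surfaces in every rank and codimension.

\begin{theorem}\label{thm:minimal}
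Let $\Sigma$ be a connected complete immersed minimal surface in a compact Riemannian symmetric space. If its Gauss curvature is nonnegative, then $\Sigma$ is flat or its universal cover is a two-sphere.
\end{theorem}

\subsection{Method and organization}

The functions $\tr A^m$ are entire, so subquadratic growth immediately makes $A$ nilpotent. The difficulty is that nilpotency does not imply finite uniton number. The remaining obstructions involve higher derivatives of $\varphi$, which the energy density does not bound pointwise.

In Section~\ref{sec:lattices}, we attach to $\varphi$ a family of holomorphic bundles, called lattices, each with its own energy density. This is Segal's Grassmannian model \cite{Segal} written in a moving frame.
In Section~\ref{sec:propagation}, we show that a growth bound for $\varphi$ passes to sums and derivatives of lattices. The argument uses circular means and follows the treatment of associated curves in value distribution theory \cite{Ahlfors}.
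In Section~\ref{sec:slopes}, we assume that the uniton number is infinite and use these operations to build a periodic chain of lattices. Differentiation induces a holomorphic endomorphism of the associated graded bundle, and this endomorphism is not nilpotent. The trace of one of its powers is a nonzero entire function, which forces quadratic growth. This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:twisted} is proved in Section~\ref{sec:twisted}, where we use an extension theorem for projective curves with unitary monodromy from \cite{LMNSWX}. Theorem~\ref{thm:minimal} is proved in Section~\ref{sec:minimal}.

\section{Lattices and the Gauss sequence}\label{sec:lattices}

Fix a harmonic map $\varphi:\C\to\Un(n)$, and let $\ee_1,\ldots,\ee_n$ be the standard basis of $\C^n$. Give $H:=\C^n[\lambda,\lambda^{-1}]$ the Hermitian product for which the vectors $\lambda^j\ee_l$ are orthonormal. This is the $L^2$ product on the unit circle. A \emph{section} of $H$ is a finite sum $\sum_jf_j(z)\lambda^j$ with smooth coefficients. On sections, define
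\[
    \nabla':=\partial+(1-\lambda^{-1})A,\qquad
    \nabla'':=\bar\partial-(1-\lambda)A^*.
\]
These operators commute with $\lambda$. By \eqref{eq:extended}, they are the components of the flat unitary connection $\nabla=\Phi^{-1}\circ\dd\circ\Phi$. Thus
\begin{equation}\label{eq:flat}
    [\nabla',\nabla'']=0,\qquad
    \partial\langle f,g\rangle=\langle\nabla'f,g\rangle+\langle f,\nabla''g\rangle.
\end{equation}
The operator $\nabla''$ preserves every $\lambda^jH_+$. It therefore makes $\lambda^{-N}H_+/\lambda^NH_+$ a holomorphic vector bundle of finite rank over $\C$.

\begin{definition}
A \emph{lattice} is a family $L=(L_z)_{z\in\C}$ of $\C[\lambda]$-submodules of $H$ such that, for some $N\geq0$,
\[
    \lambda^NH_+\subset L\subset\lambda^{-N}H_+
\]
and $L/\lambda^NH_+$ is a holomorphic subbundle of $\lambda^{-N}H_+/\lambda^NH_+$. Its \emph{second fundamental form} and \emph{energy density} are
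\[
    B_L:=\pi_{L^\perp}\circ\nabla'|_L,\qquad e(L):=|B_L|^2.
\]
Here $\pi$ denotes orthogonal projection and $|\cdot|$ is the Hilbert--Schmidt norm.
\end{definition}

The map $B_L$ is linear over smooth functions and vanishes on $\lambda^{N+1}H_+$. By \eqref{eq:flat}, it induces a holomorphic bundle map
\begin{equation}\label{eq:B}
    L/\lambda^{N+1}H_+\longrightarrow\lambda^{-N-1}H_+/L
\end{equation}
that commutes with $\lambda$. Directly from the definition,
\begin{equation}\label{eq:basic}
    e(H_+)=|A|^2,\qquad e(\lambda L)=e(L).
\end{equation}

The kernel and image of a holomorphic bundle map over $\C$ agree, off a discrete set, with unique holomorphic subbundles. We always replace them by these subbundles. With this convention, the sum and intersection of two lattices are lattices. The image and kernel of \eqref{eq:B} give two further lattices,
\[
    L':=L+\nabla'L,\qquad \ker B_L\subset L.
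\]
An inclusion such as $L\subset M$ or $\nabla'L\subset M$ holds everywhere, by continuity, as soon as it holds on a dense open set.

For lattices $L\subset M$, we give the holomorphic bundle $M/L$ the metric of $M\cap L^\perp$. The next identity is a Pl\"ucker formula. It is the local form of the relation between energy and degree used by Valli \cite{Valli}.

\begin{lemma}\label{lem:curvature}
Let $L\subset M$ be lattices, and let $\sigma$ be a nowhere vanishing holomorphic section of $\det(M/L)$. Then
\[
    \partial\bar\partial\log\|\sigma\|^2=e(M)-e(L).
\]
\end{lemma}

\begin{proof}
Put $F=M\cap L^\perp$, so that $H=L\oplus F\oplus M^\perp$. The operator $\nabla''$ preserves $L$ and $M$. By \eqref{eq:flat}, $\nabla'$ preserves $L^\perp$ and $M^\perp$. Hence the only off-diagonal blocks of $\nabla'$ are
\[
    b_{21}:L\to F,\qquad b_{31}:L\to M^\perp,\qquad b_{32}:F\to M^\perp,
\]
and those of $\nabla''$ are their negative adjoints. The operators $D'=\pi_F\nabla'$ and $D''=\pi_F\nabla''$ form the Chern connection of $F\simeq M/L$. Projecting $[\nabla',\nabla'']=0$ to $F$ gives
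\[
    [D',D'']=b_{21}b_{21}^*-b_{32}^*b_{32}.
\]
The trace of the left side is $-\partial\bar\partial\log\|\sigma\|^2$. The lemma follows because $e(L)=|b_{21}|^2+|b_{31}|^2$ and $e(M)=|b_{31}|^2+|b_{32}|^2$.
\end{proof}

The \emph{Gauss sequence} is the increasing sequence of lattices
\[
    G_0:=H_+,\qquad G_{k+1}:=G_k'.
\]
By induction and the Leibniz rule, on a dense open set $G_k$ is spanned over $\C[\lambda]$ by the vectors $(\nabla')^j\ee_l$ with $j\leq k$. Let $p_k$ be the least integer $p\geq0$ such that all the $(\nabla')^k\ee_l$ are sections of $\lambda^{-p}H_+$. Then
\begin{equation}\label{eq:Gk}
    H_+\subset G_k\subset\lambda^{-\max_{j\leq k}p_j}H_+.
\end{equation}

The first part of the next proposition is the criterion of Aleman--Pacheco--Wood \cite{APW}. We include a proof because the second part depends on the construction.

\begin{proposition}\label{prop:criterion}
Let $\varphi:\C\to\Un(n)$ be harmonic.
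\begin{enumerate}
\item The map $\varphi$ has finite uniton number if and only if the sequence $(p_k)$ is bounded.
\item If $\varphi$ has finite uniton number and $A(z+2\pi\ii)=\Omega A(z)\Omega^{-1}$, then it has a polynomial extended solution with $\Phi(z+2\pi\ii)=\Omega\,\Phi(z)\,\Omega^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Phi$ is a polynomial extended solution, then $\Phi^{-1}=\Phi^*$ is a Laurent polynomial. The identity $(\nabla')^k\ee_l=\Phi^{-1}(\partial^k\Phi)\ee_l$ shows that $(p_k)$ is bounded.

Conversely, suppose that $p_k\leq N$ for all $k$. By \eqref{eq:Gk}, the Gauss sequence stabilizes at a lattice $M$ with $H_+\subset M\subset\lambda^{-N}H_+$. This lattice is preserved by $\nabla$, and hence so is the rank $n$ bundle $F=M\cap(\lambda M)^\perp$. Choose a parallel orthonormal frame $\psi_1,\ldots,\psi_n$ of $F$, and let $\Psi$ be the matrix with these columns.

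The vectors $\lambda^j\psi_l$, $j\in\Z$, are orthonormal, so $\Psi$ is unitary for $|\lambda|=1$. We have $M=F\oplus\cdots\oplus\lambda^{j-1}F\oplus\lambda^jM$, and a given element of $M$ is orthogonal to $\lambda^jM$ for large $j$. Therefore $M=\Psi H_+$. At $\lambda=1$ we have $\nabla=\dd$, so a constant change of frame makes $\Psi=I$ there. Now $\Phi:=\Psi^{-1}$ satisfies \eqref{eq:extended}. It is a polynomial because $\Phi H_+\subset\Phi M=H_+$. This proves (1).

Under the hypothesis of (2), every $G_k$ satisfies $(G_k)_{z+2\pi\ii}=\Omega(G_k)_z$, and so does $F$. The matrix $\Psi(z)$ is determined by two conditions: its columns form an orthonormal basis of $F_z$, and its value at $\lambda=1$ is $I$. Hence $\Psi(z+2\pi\ii)=\Omega\Psi(z)\Omega^{-1}$.
\end{proof}

Let $\Phi$ be any polynomial extended solution of degree at most $N$. Multiplication by $\Phi$ is an isometry of $H$ that carries $\nabla$ to $\dd$. Thus $W:=\Phi H_+$ satisfies
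\begin{equation}\label{eq:segal}
    \lambda^NH_+\subset W\subset H_+,\qquad
    \lambda W\subset W,\qquad \bar\partial W\subset W,\qquad \lambda\,\partial W\subset W.
\end{equation}
Conversely, by Segal \cite{Segal}, every smooth family of subspaces satisfying \eqref{eq:segal} is $\Phi H_+$ for a unique polynomial extended solution $\Phi$.

We regard $W$ as a holomorphic curve in the Grassmannian of $d$-planes in $V:=H_+/\lambda^NH_+$, where $d=\dim(W/\lambda^NH_+)$. Let $\sigma:\C\to\Lambda^dV\setminus\{0\}$ be a holomorphic lift of its Pl\"ucker image. The lattice $\lambda^N\Phi^{-1}H_+\subset H_+$ is parallel, so its energy density is zero. Lemma~\ref{lem:curvature} and \eqref{eq:basic} give
\begin{equation}\label{eq:density}
    |A|^2=\partial\bar\partial\log\|\sigma\|^2.
\end{equation}

\section{Propagation of energy bounds}\label{sec:propagation}

The energy density of $G_k$ involves derivatives of $\varphi$ of order $k+1$. We show that, after integration, it is nevertheless controlled by the energy of $\varphi$. For a lattice $L$, put
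\[
    T_L(r):=\frac1\pi\int_{|z|<r}\log\frac r{|z|}\;e(L)\,\dd x\,\dd y.
\]
This function is nonnegative and nondecreasing, and $T=8\pi T_{H_+}$. Moreover,
\begin{equation}\label{eq:area-T}
    \int_{|z|<r}e(L)\,\dd x\,\dd y\leq\frac\pi{\log2}\,T_L(2r).
\end{equation}
In what follows, $C$ denotes constants that may depend on $\varphi$ and on the lattices, but not on $r$.

\begin{theorem}\label{thm:propagation}
Let $L$ be a finite sum of lattices of the form $\lambda^jG_k$, with $j\in\Z$ and $k\geq0$. Then
\[
    T_L(r)\leq C\bigl(T(Cr)+1\bigr),\qquad r\geq1.
\]
\end{theorem}

Write $\mean_r(u)$ for the mean of a function $u$ over the circle $|z|=r$. For a map $B$ between Hermitian spaces of equal dimension, let $|\det B|$ be the product of its singular values.

\begin{lemma}\label{lem:jensen}
Let $L_1\subset M_1$ and $L_2\subset M_2$ be lattices. Let $B:M_1/L_1\to M_2/L_2$ be a holomorphic bundle map that is an isomorphism at some point. Then
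\[
    T_{M_2}(r)-T_{L_2}(r)\leq T_{M_1}(r)-T_{L_1}(r)+\mean_r(\log|\det B|)+C,\qquad r\geq1.
\]
\end{lemma}

\begin{proof}
Holomorphic line bundles on $\C$ are trivial, so we may choose nowhere vanishing holomorphic sections $\sigma_i$ of $\det(M_i/L_i)$. By Lemma~\ref{lem:curvature} and Green's formula,
\[
    \mean_r(\log\|\sigma_i\|)=\log\|\sigma_i(0)\|+T_{M_i}(r)-T_{L_i}(r).
\]
We have $(\det B)\sigma_1=h\sigma_2$ for an entire function $h\not\equiv0$. Hence
\[
    \log|\det B|=\log|h|+\log\|\sigma_2\|-\log\|\sigma_1\|.
\]
Take circular means, and use $\mean_r(\log|h|)\geq\mean_1(\log|h|)>-\infty$.
\end{proof}

\begin{lemma}\label{lem:operations}
For lattices $L,M$ and $r\geq1$,
\begin{align}
    T_{L+M}(r)&\leq T_L(r)+T_M(r)+C,\label{eq:sum}\\
    T_{L'}(r)&\leq C\bigl(T_L(4r)+1\bigr).\label{eq:derivative}
\end{align}
\end{lemma}

\begin{proof}
The natural map $L/(L\cap M)\to(L+M)/M$ is holomorphic, has operator norm at most one, and is an isomorphism off a discrete set. Lemma~\ref{lem:jensen} gives
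\[
    T_{L+M}-T_M\leq T_L-T_{L\cap M}+C.
\]
Since $T_{L\cap M}\geq0$, this proves \eqref{eq:sum}.

Let $d$ be the generic rank of $B_L$. If $d=0$, then $L'=L$ and there is nothing to prove. Otherwise, put $K=\ker B_L$. The map $B:L/K\to L'/L$ induced by $B_L$ is an isomorphism off a discrete set, and $|\det B|\leq e(L)^{d/2}$. By Lemma~\ref{lem:jensen}, the inequality $T_K\geq0$, and concavity of the logarithm,
\begin{equation}\label{eq:smt}
    T_{L'}(t)\leq2T_L(t)+\frac d2\log\mean_t(e(L))+C,\qquad t\geq1.
\end{equation}
Given $r\geq1$, choose $t\in[r,2r]$ minimizing $\mean_t(e(L))$. By \eqref{eq:area-T},
\[
    3\pi r^2\,\mean_t(e(L))\leq\int_{|z|<2r}e(L)\,\dd x\,\dd y\leq\frac\pi{\log2}\,T_L(4r).
\]
Hence $\log\mean_t(e(L))\leq\mean_t(e(L))\leq T_L(4r)$. Now \eqref{eq:derivative} follows from \eqref{eq:smt} and the monotonicity of $T_L$ and $T_{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:propagation}]
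The estimate holds for $G_0=H_+$. It passes from $G_k$ to $G_{k+1}$ by \eqref{eq:derivative}, to $\lambda^jG_k$ by \eqref{eq:basic}, and to finite sums by \eqref{eq:sum}.
\end{proof}

\section{Slopes and holomorphic differentials}\label{sec:slopes}

We deduce Theorem~\ref{thm:main} from the following statement, which needs no growth hypothesis.

\begin{theorem}\label{thm:differential}
Suppose that a harmonic map $\varphi:\C\to\Un(n)$ does not have finite uniton number. Then there are an integer $m$ with $1\leq m\leq n$ and an entire function $q\not\equiv0$ such that
\[
    \int_{|z|<r}|q|^{2/m}\,\dd x\,\dd y\leq C\bigl(T(Cr)+1\bigr),\qquad r\geq1.
\]
\end{theorem}

The first step is to show that the pole orders $p_k$ grow at a rational rate, with bounded error. The proof is the Newton polygon computation of the Katz rank of an irregular connection \cite[Chapter~II, \S1]{Deligne}. Here it is applied to a pole in the parameter $\lambda$.

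\begin{lemma}\label{lem:slope}
There is a rational number $s\geq0$ such that $p_k=sk+O(1)$.
\end{lemma}

\begin{proof}
Harmonic maps into $\Un(n)$ are real analytic. Let $\mathcal K$ be the fraction field of the ring of complex-valued real analytic functions on $\C$. The derivation $\partial$ acts coefficientwise on the field $\mathcal K((\lambda))$, and $\nabla'$ acts on $\mathcal K((\lambda))^n$. Let $v$ be the order of vanishing at $\lambda=0$. For a vector, $v$ denotes the minimum over its coordinates. Note that $v(\partial f)\geq v(f)$.

Fix $l$ and put $x_k=(\nabla')^k\ee_l$. Let $m\geq1$ be maximal such that $x_0,\ldots,x_{m-1}$ are linearly independent over $\mathcal K((\lambda))$. Write
\[
    x_m=\sum_{j<m}c_jx_j,\qquad
    s_l:=\max\Bigl\{0,\ \max_{j<m}\frac{-v(c_j)}{m-j}\Bigr\}\in\mathbb Q.
\]
Then $x_k=\sum_{j<m}f_{k,j}x_j$ for every $k$, where $f_{k,-1}:=0$ and
\begin{equation}\label{eq:recursion}
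    f_{k+1,j}=\partial f_{k,j}+f_{k,j-1}+c_jf_{k,m-1}.
\end{equation}
By Cramer's rule, $v(x_k)=\min_jv(f_{k,j})+O(1)$ whenever $x_k\neq0$, with an error independent of $k$. Since $v(c_j)\geq(j-m)s_l$, induction on $k$ gives
\[
    v(f_{k,j})\geq(j-k)s_l.
\]
Thus $v(x_k)\geq-ks_l-O(1)$.

Suppose now that $s_l>0$. Let $\hat f_{k,j}$ be the coefficient of $\lambda^{(j-k)s_l}$ in $f_{k,j}$, and let $\hat c_j$ be the coefficient of $\lambda^{(j-m)s_l}$ in $c_j$. These are zero when the exponent is not an integer. Because $s_l>0$, the term $\partial f_{k,j}$ in \eqref{eq:recursion} does not contribute to $\hat f_{k+1,j}$. It follows by induction that
\[
    \sum_{j<m}\hat f_{k,j}X^j\equiv X^k
    \quad\text{modulo}\quad X^m-\sum_{j<m}\hat c_jX^j
\]
in $\mathcal K[X]$. By the choice of $s_l$, some $\hat c_j$ is nonzero, so the modulus does not divide $X^k$. Hence, for each $k$, some $\hat f_{k,j}$ is nonzero. Therefore $v(x_k)=-ks_l+O(1)$. The lemma holds with $s=\max_ls_l$.
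\end{proof}

By Proposition~\ref{prop:criterion}, the uniton number is finite exactly when $s=0$. When $s>0$, we replace the Gauss sequence by a periodic chain adapted to $s$. It is the analogue of a fundamental stratum of a formal connection, in the sense of Bremer--Sage \cite{BremerSage}.

\begin{lemma}\label{lem:chain}
Suppose that $s=a/b$, where $a$ and $b$ are positive integers. For $i\in\Z$, put
\[
    L_i:=\sum_{k\geq0}\lambda^{\lceil(ak-i)/b\rceil}G_k.
\]
Each $L_i$ is a lattice and equals a finite partial sum. Moreover, $H_+\subset L_0$ and
\begin{equation}\label{eq:chain}
    L_{i-1}\subset L_i,\qquad L_{i-b}=\lambda L_i,\qquad \nabla'L_i\subset L_{i+a}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. By \eqref{eq:Gk} and Lemma~\ref{lem:slope}, all the summands lie in $\lambda^{-N}H_+$ for some $N$ independent of $k$. The summand with $k=0$ is $\lambda^{\lceil-i/b\rceil}H_+$. The partial sums therefore correspond to an increasing sequence of subbundles of a bundle of finite rank, and they stabilize.

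The inclusion $H_+\subset L_0$ and the first two relations in \eqref{eq:chain} follow from the definition. For the third, use $\nabla'G_k\subset G_{k+1}$ and $ak-i=a(k+1)-(i+a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:differential}]
We have $s=a/b>0$. Let $(L_i)$ be the chain of Lemma~\ref{lem:chain}, and put $Q_i=L_i/L_{i-1}$. By \eqref{eq:chain}, $\nabla'$ induces maps
\[
    \beta_i:Q_i\longrightarrow Q_{i+a}.
\]
Since $a\geq1$, we have $L_i\subset L_{i+a-1}$, so $\beta_i$ is linear over smooth functions. It is holomorphic by \eqref{eq:flat}. Identify $Q_j$ with $L_j\cap L_{j-1}^\perp$. Then $Q_{i+a}\subset L_i^\perp$ and $\beta_i=\pi_{Q_{i+a}}\circ B_{L_i}|_{Q_i}$. Hence $|\beta_i|^2\leq e(L_i)$.

Multiplication by $\lambda$ is a holomorphic isometry $Q_i\to Q_{i-b}$ that commutes with these maps. They therefore define a holomorphic endomorphism $\beta$ of the rank $n$ bundle $Q_1\oplus\cdots\oplus Q_b$, with
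\begin{equation}\label{eq:beta}
    |\beta|^2\leq\sum_{i=1}^be(L_i).
\end{equation}

We claim that $\beta$ is not everywhere nilpotent. Otherwise $\beta^n=0$, which means that $(\nabla')^nL_i\subset L_{i+na-1}$ for all $i$. Since $H_+\subset L_0$, iteration gives
\[
    (\nabla')^{nk}\ee_l\in L_{k(na-1)}\subset\lambda^{-\lceil k(na-1)/b\rceil}L_0.
\]
Thus $p_{nk}\leq snk-k/b+O(1)$. This contradicts Lemma~\ref{lem:slope} and proves the claim.

By the claim, $q:=\tr\beta^m$ is not identically zero for some $m$ with $1\leq m\leq n$. This function is entire, and $|q|^{2/m}\leq n^2|\beta|^2$. The required estimate follows from \eqref{eq:beta}, \eqref{eq:area-T} and Theorem~\ref{thm:propagation}, applied to $L_1,\ldots,L_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\varphi$ does not have finite uniton number, and take $q$ and $m$ from Theorem~\ref{thm:differential}. The function $|q|^{2/m}$ is subharmonic, so
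\[
    \mean_r(|q|^{2/m})\geq c:=\mean_1(|q|^{2/m})>0,\qquad r\geq1.
\]
Therefore $\pi c(r^2-1)\leq C(T(Cr)+1)$ for all $r\geq1$. This gives $\liminf T(r)/r^2>0$. Finally, $E(r)=o(r^2)$ implies $T(r)=o(r^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotropy}]
The Cartan embedding $\C\Pro^m\to\Un(m+1)$ is totally geodesic and homothetic. By Theorem~\ref{thm:main}, the map has finite uniton number. A harmonic map into $\C\Pro^m$ of finite uniton number is isotropic \cite[Theorem~4.12]{APW}. An isotropic harmonic map is an element of the Frenet frame of a holomorphic curve \cite{EellsWood}. For the sphere, compose with the totally geodesic immersion $S^m\to\R\Pro^m\subset\C\Pro^m$. Isotropy of the composite is total isotropy of the original map \cite{EellsWood}.
\end{proof}

\begin{remark}\label{rem:sharp}
For $0\neq X\in\mathfrak u(n)$, the harmonic map $\varphi=\exp(xX)$ has $E(r)=\frac\pi2|X|^2r^2$. Here $A=X/4$ and $p_k=k$, so the uniton number is infinite. Since $|X|$ can be arbitrarily small, Theorem~\ref{thm:main} is sharp.

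The hypothesis does not force finite energy. For example, a transcendental meromorphic function of order less than two gives a harmonic map $\C\to\C\Pro^1\subset\Un(2)$ with infinite energy and $E(r)=o(r^2)$.
\end{remark}

\begin{remark}
If $A$ is not nilpotent, then $s=1$, and the choice $a=b=1$ gives $\beta=-A$. In general, $\beta$ plays the role of the first return map of Burstall--Wood \cite{BurstallWood}. A secondary Higgs field of a similar kind appears in Schulz's WKB analysis of nilpotent Higgs bundles \cite{Schulz}. What the proof requires is that $\beta$ be built from lattices to which Theorem~\ref{thm:propagation} applies.
\end{remark}

The lower limit in Theorem~\ref{thm:main} allows us to pass to several variables. A map $\C^m\to\Un(n)$ is \emph{pluriharmonic} if its restriction to every complex curve is harmonic. Ohnita--Valli \cite{OhnitaValli} showed that such maps have extended solutions, and extended Uhlenbeck's theorem to simply connected compact complex manifolds.

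\begin{corollary}\label{cor:pluri}
Let $\varphi:\C^m\to\Un(n)$ be pluriharmonic. If its energy $E(r)$ on the ball of radius $r$ is $o(r^{2m})$, then $\varphi$ has a polynomial extended solution.
\end{corollary}

\begin{proof}
The $(1,1)$-part of the pullback metric of a pluriharmonic map defines a closed form. Hence there is a smooth real function $u$ with $u_{j\bar k}=2\tr\bigl(\partial_j\varphi\,(\partial_k\varphi)^*\bigr)$. The energy density of $\varphi$ is $\Delta u/4$, and the same formula holds for its restriction to a complex line $\ell$ through $0$. The function $T$ of this restriction is therefore
\[
    T_\ell(r)=\frac\pi2\bigl(\mean_r(u|_\ell)-u(0)\bigr).
\]
Averaging over $\ell$ replaces the circular mean by the spherical mean. By Green's formula, the average of $T_\ell(r)$ is a constant multiple of $\int_0^rE(t)t^{1-2m}\dd t=o(r^2)$. Fatou's lemma gives $\liminf T_\ell(r)/r^2=0$ for almost every $\ell$.

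Let $\Phi$ be the extended solution with $\Phi_\lambda(0)=I$. By Theorem~\ref{thm:main}, its restriction to almost every $\ell$ is a Laurent polynomial in $\lambda$. So there is an $N$ such that all its Fourier coefficients of index $|j|>N$ vanish on a common set of positive measure in $\C^m$. These coefficients are real analytic, and hence vanish identically. Thus $\lambda^N\Phi$ is a polynomial extended solution.
\end{proof}

\section{Classification of finite-action solutions on the twisted cylinder}\label{sec:twisted}

Theorem~\ref{thm:main} and Proposition~\ref{prop:criterion} reduce Theorem~\ref{thm:twisted} to a question about equivariant holomorphic curves in a Grassmannian of $V=H_+/\lambda^NH_+$. The matrices $\mu$ and $\Omega$ act on $V$ coefficientwise. We use the following extension theorem, which builds on work of Bryant and Mu.

\begin{proposition}[{Li--Mu--Nie--Shi--Wei--Xu \cite[Lemma~4.3 and Proposition~4.5]{LMNSWX}}]\label{prop:extension}
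Let $B$ be a Hermitian endomorphism of a finite-dimensional Hermitian space $U$, with spectrum in $(-1,0]$. Let $f:\{x<0\}\to\Pro(U)$ be holomorphic, with $f(z+2\pi\ii)=e^{2\pi\ii B}f(z)$. If $f$ has finite Fubini--Study area on $\{x<-1,\ 0<y<2\pi\}$, then $e^{-zB}f(z)$, as a function of $\zeta=e^z$, extends holomorphically to $\zeta=0$.
\end{proposition}

The next lemma computes the area of the resulting curves.

\begin{lemma}\label{lem:action}
Let $Y$ be a rational map from $\C\Pro^1$ to the Grassmannian of $d$-planes in $V$. Let $\sigma$ be a nowhere vanishing holomorphic lift of the Pl\"ucker image of $W(z)=e^{z\mu}Y(e^z)$. Then there are integers $m_j\geq0$ such that
\[
    \int_{0<y<2\pi}\partial\bar\partial\log\|\sigma\|^2\,\dd x\,\dd y
    =\pi\sum_{j=1}^nm_j(\mu_{j+1}-\mu_j).
\]
\end{lemma}

\begin{proof}
Consider the $V$-valued Laurent polynomials $P$ with $P(\zeta)\in Y(\zeta)$ for all $\zeta\in\C^*$. They form a submodule of rank $d$ of $V[\zeta,\zeta^{-1}]$ with torsion-free quotient. Since $\C[\zeta,\zeta^{-1}]$ is a principal ideal domain, this submodule is a free direct summand. Each of its bases $P_1,\ldots,P_d$ therefore gives a frame $h_l=e^{z\mu}P_l(e^z)$ of $W$ on all of $\C$.

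Put $S=\bigcup_j(\mu_j+\Z)$. Each $h_l$ is a finite sum $\sum_{t\in S}e^{tz}h_{l,t}$, where $\Omega h_{l,t}=e^{2\pi\ii t}h_{l,t}$. Let $t_l^+$ and $t_l^-$ be the largest and smallest exponents that occur, and let $h_l^+$ and $h_l^-$ be their coefficients. The \emph{length} $t_l^+-t_l^-$ is a sum of gaps between consecutive points of $S$. It is thus a nonnegative integer combination of the numbers $\mu_{j+1}-\mu_j$. Only finitely many values of such combinations lie below a given bound, so we may choose a basis of least total length.

We claim that the vectors $h_l^+$ are then linearly independent. Suppose that $\sum_lc_lh_l^+=0$ is a nontrivial relation. By projecting to an eigenspace of $\Omega$, we may assume that the $t_l^+$ with $c_l\neq0$ are congruent modulo $\Z$. After multiplying the $P_l$ by powers of $\zeta$, we may assume that they are equal. Among these indices choose $k$ with $t_k^-$ least, and replace $h_k$ by $\sum_lc_lh_l$. This gives another basis. It lowers $t_k^+$ and does not lower $t_k^-$, which contradicts minimality. The same argument shows that the $h_l^-$ are independent.

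The integrand does not depend on the lift, so take $\sigma=h_1\wedge\cdots\wedge h_d$. Its norm is periodic in $y$. The function
\[
    u(x):=\frac1{2\pi}\int_0^{2\pi}\log\|\sigma(x+\ii y)\|\,\dd y
\]
is convex. By the claim, $u(x)=x\sum_lt_l^\pm+O(1)$ as $x\to\pm\infty$. The integral in the lemma is therefore
\[
    \pi\int_\R u''(x)\,\dd x=\pi\sum_l(t_l^+-t_l^-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Let $\varphi\in\mathscr H_\mu$. Its energy density is periodic, so $E(r)=O(r)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:criterion}, we have $\varphi=c\,\Phi_{-1}$ for a polynomial extended solution with $\Phi(z+2\pi\ii)=\Omega\,\Phi(z)\,\Omega^{-1}$. Comparing with the boundary condition for $\varphi$ gives $c\Omega=\Omega c$.

Let $N$ be the degree of $\Phi$. The curve $W=\Phi H_+$ satisfies $W(z+2\pi\ii)=\Omega W(z)$. Hence $W(z)=e^{z\mu}Y(e^z)$ for a holomorphic map $Y$ from $\C^*$ to a Grassmannian of $V$. By \eqref{eq:density}, the Pl\"ucker image of $W$ has finite area on the strip $0<y<2\pi$.

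The endomorphism of $\Lambda^dV$ induced by $\mu$ is real and diagonal in the standard basis. Subtract integers from its entries to obtain an endomorphism $B$ with spectrum in $(-1,0]$. Proposition~\ref{prop:extension} shows that the ratios of the Pl\"ucker coordinates of $Y$ are meromorphic at $0$. Replacing $(z,\mu)$ by $(-z,-\mu)$ gives the same conclusion at $\infty$. Thus $Y$ is rational.

Choose a frame $h_l=e^{z\mu}P_l(e^z,\lambda)$ of $W/\lambda^NH_+$ as in Lemma~\ref{lem:action}. After multiplication by powers of $e^z$, the $P_l$ are polynomials. By \eqref{eq:segal}, $W$ contains $\lambda^j\partial^ih_l$ for all $i\leq j$. This proves \eqref{eq:data}. The formula for $\mathcal E(\varphi)$ in part (2) follows from \eqref{eq:density} and Lemma~\ref{lem:action}.

Conversely, take arbitrary polynomials $P_l$. The right side of \eqref{eq:data} agrees off a discrete set with a holomorphic curve $W$ that satisfies \eqref{eq:segal}; this construction is the one in \cite{Guest}. By Segal's theorem, $W=\Phi H_+$ for a unique polynomial extended solution. Since $W(z+2\pi\ii)=\Omega W(z)$, uniqueness gives $\Phi(z+2\pi\ii)=\Omega\,\Phi(z)\,\Omega^{-1}$. The curve $e^{-z\mu}W$ is rational in $e^z$, so the action is finite by \eqref{eq:density} and Lemma~\ref{lem:action}. Hence $c\,\Phi_{-1}\in\mathscr H_\mu$ whenever $c$ commutes with $\Omega$.

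Finally, take $N=d=1$ and $h_1=e^{\mu_jz}\ee_j+e^{\mu_{j+1}z}\ee_{j+1}$, where $\ee_{n+1}:=\ee_1$. This is the $j$th fracton. By the proof of Lemma~\ref{lem:action}, its action is $8\pi(\mu_{j+1}-\mu_j)$. So the least positive value allowed by the formula is attained.
\end{proof}

\begin{remark}
Suppose more generally that $\varphi(z+2\pi\ii)=\Omega'\varphi(z)\Omega^{-1}$ for some $\Omega'\in\Un(n)$, and that the action is finite. The first paragraph of the proof gives $\varphi=c\,\Phi_{-1}$ and $\Omega'=c\Omega c^{-1}$. Thus the two twists must be conjugate, and $c^{-1}\varphi\in\mathscr H_\mu$.
\end{remark}

\section{Complete minimal surfaces of nonnegative curvature}\label{sec:minimal}

To prove Theorem~\ref{thm:minimal}, we show that a nonflat counterexample would have subquadratic energy growth in a conformal coordinate. By \eqref{eq:density}, its metric would then be induced by holomorphic curves in projective spaces. We rule this out by rescaling at infinity.

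We use the following classical facts \cite{Huber57,Huber66}. A complete, noncompact, simply connected surface with Gauss curvature $K\geq0$ is isometric to $(\C,\varrho|\dd z|^2)$ for some smooth $\varrho>0$. The measure $\omega=\frac1{2\pi}K\varrho\,\dd x\,\dd y$ has total mass at most one, and
\begin{equation}\label{eq:huber}
    \log\varrho(z)=\log\varrho(0)-2\int_\C\log\Bigl|1-\frac z\zeta\Bigr|\,\dd\omega(\zeta).
\end{equation}

\begin{lemma}\label{lem:area}
Let $\varrho|\dd z|^2$ be a complete metric on $\C$ with $K\geq0$ and $K\not\equiv0$. Then $\int_{|z|<r}\varrho\,\dd x\,\dd y=o(r^2)$.
\end{lemma}

\begin{proof}
Choose $r_0$ such that $\kappa:=\omega(\{|\zeta|\leq r_0\})>0$ and $\omega(\{|\zeta|>r_0\})\leq1/2$. Split the integral in \eqref{eq:huber} at $|\zeta|=r_0$, and apply Jensen's inequality to the outer part. For $|z|\geq2r_0$, this gives
\[
    \varrho(z)\leq C|z|^{-2\kappa}\Bigl(1+2\int_{|\zeta|>r_0}\frac{|\zeta|}{|\zeta-z|}\,\dd\omega(\zeta)\Bigr).
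\]
The integral of $|\zeta|/|\zeta-z|$ over $|z|<r$ is at most $4\pi r^2$ for every $\zeta$. Indeed, the integrand is at most $2$ if $|\zeta|>2r$, and at most $2r/|\zeta-z|$ otherwise. Hence the annulus $r/2<|z|<r$ has area $O(r^{2-2\kappa})$. Summing over dyadic annuli proves the lemma.
\end{proof}

\begin{lemma}\label{lem:induced}
Let $\sigma_1,\ldots,\sigma_p$ be nowhere vanishing entire maps into finite-dimensional Hermitian spaces, and let $c_1,\ldots,c_p>0$. Put
\[
    \varrho=\sum_{i=1}^pc_i\,\partial\bar\partial\log\|\sigma_i\|^2.
\]
Then $\varrho|\dd z|^2$ is not a complete metric of nonnegative curvature.
\end{lemma}

\begin{proof}
Suppose that it is. We first reduce to the case $\varrho\equiv1$. Put $g(w)=|e^w|\varrho(e^w)^{1/2}$. The mean of $\log g$ over a period of the line $\operatorname{Re}w=t$ has $t$-derivative $1-\omega(\{|z|<e^t\})\geq0$. Hence there is $\delta>0$ such that every line $\operatorname{Re}w=4k$, $k\geq1$, contains a point where $g\geq\delta$.

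We apply the usual point selection argument of Brody and Zalcman. Start from that point with radius $k$. Whenever $g$ exceeds twice its central value somewhere in the current disc, move the center there and halve the radius. The process stops because $g$ is locally bounded. We obtain $w_k$ and $\varepsilon_k>0$ such that, with $g_k:=g(w_k)$,
\[
    \operatorname{Re}w_k\geq2k,\qquad g_k\geq\delta,\qquad \varepsilon_kg_k\geq k\delta,\qquad
    g\leq2g_k\ \text{ on }\ |w-w_k|\leq\varepsilon_k.
\]

Let $\psi_k(\xi)=\exp(w_k+\xi/g_k)$, and write $\psi_k^*(\varrho|\dd z|^2)=\varrho_k|\dd\xi|^2$. Then $\varrho_k(0)=1$, and $\varrho_k\leq4$ on $|\xi|\leq k\delta$. The projective curves $[\sigma_i\circ\psi_k]$ have bounded derivatives on these discs. Along a subsequence, they converge locally smoothly to entire curves $[\tau_i]$, and
\[
    \varrho_k\longrightarrow\varrho_\infty=\sum_ic_i\,\partial\bar\partial\log\|\tau_i\|^2,
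    \qquad \varrho_\infty(0)=1,\qquad \varrho_\infty\leq4.
\]
At least one limit curve is nonconstant, so the zeros of $\varrho_\infty$ are isolated. Each $\log\varrho_k$ is superharmonic. The minimum principle on small discs therefore shows that $\varrho_\infty$ has no zeros.

On a fixed disc, the maps $\psi_k$ have bounded multiplicity, and their images leave every compact set. Since $\omega$ is finite, the integral of $-\Delta\log\varrho_k\geq0$ over this disc tends to zero. Thus $\log\varrho_\infty$ is harmonic. It is bounded above, so $\varrho_\infty\equiv1$.

We finish by polarization, following Calabi \cite{Calabi53}. There is an entire function $h$ with $\sum_ic_i\log\|\tau_i\|^2=|\xi|^2+2\operatorname{Re}h$. The functions $F_i(\xi,\eta)=\langle\tau_i(\xi),\tau_i(\bar\eta)\rangle$ are entire on $\C^2$. Analytic continuation from the totally real plane $\eta=\bar\xi$ gives
\[
    \sum_ic_i\frac{\dd F_i}{F_i}=\dd\bigl(\xi\eta+h(\xi)+\overline{h(\bar\eta)}\bigr).
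\]
The left side has a positive residue along every component of the zero set of $\prod_iF_i$, while the right side is holomorphic. Hence no $F_i$ has a zero.

For fixed $i$, the zero-free entire functions $F_i(\cdot,\eta)$ lie in a finite-dimensional space. By Borel's theorem \cite[Chapter~VII]{Lang}, pairwise nonproportional zero-free entire functions are linearly independent. So the $F_i(\cdot,\eta)$ fall into finitely many proportionality classes. This means that $[\tau_i]$ takes finitely many values, and hence is constant. As this holds for every $i$, it contradicts $\varrho_\infty\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Suppose that $\Sigma$ is not flat and that its universal cover is not a sphere. Then the cover is $(\C,\varrho|\dd z|^2)$, as in Lemma~\ref{lem:area}. The immersion lifts to a conformal harmonic map from $\C$ to the universal cover of the symmetric space, with energy density $\varrho$.

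The latter cover is a product of lines and irreducible symmetric spaces of compact type. Each factor has a homothetic totally geodesic immersion into a unitary group. For a line, use $\R\to\Un(1)$. For an irreducible factor, use the Cartan map into its isometry group, followed by the adjoint representation. We obtain harmonic maps $\varphi_i:\C\to\Un(n_i)$ and constants $c_i>0$ such that
\[
    \varrho=\sum_ic_i|A_i|^2,\qquad A_i=\tfrac12\varphi_i^{-1}\partial\varphi_i.
\]
By Lemma~\ref{lem:area}, each $\varphi_i$ has energy $o(r^2)$. By Theorem~\ref{thm:main}, it has finite uniton number. Formula \eqref{eq:density} now shows that $\varrho$ has the form excluded by Lemma~\ref{lem:induced}.
\end{proof}

\end{document}
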